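\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Shrinking Solitons with Vanishing Weyl Tensor]{A Short Classification of Shrinking Solitons with Vanishing Weyl Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Z.-H. Zhang's classification of complete gradient shrinking solitons with vanishing Weyl tensor, including dimension three. It rests on one local integral inequality and needs no preliminary estimate, pointwise or integral, for the Ricci tensor.
\end{abstract}

\maketitle

\section{Introduction}

A gradient shrinking soliton $(M^n,g,f)$ is a connected Riemannian manifold together with a smooth function $f$ such that $\Ric+\nabla^2f=\lambda g$ for a constant $\lambda>0$. We consider complete solitons of dimension $n\ge2$ whose Weyl tensor vanishes. For $n\le3$ this last condition is empty.

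In dimension 2, Hamilton \cite{Ha88} showed that the compact solitons are round. In dimension 3, the compact case is due to Ivey \cite{Iv}, and the noncompact case was treated under various curvature assumptions by Perelman \cite{Pe}, Ni-Wallach \cite{NW} and Naber \cite{Na}. Cao-Chen-Zhu removed these assumptions by means of Chen's localized Hamilton-Ivey estimate \cite{Ch}.

\begin{theorem}[\cite{CCZ}]\label{three}
A complete gradient shrinking soliton of dimension $3$ is a finite quotient of $\mathbb R^3$, $S^2\times\mathbb R$ or $S^3$.
\end{theorem}

In higher dimensions, compact solitons with vanishing Weyl tensor were classified by Eminenti-La Nave-Mantegazza \cite{ELM}. The first noncompact results all assume some control of the Ricci tensor. Ni-Wallach \cite{NW} require $\Ric\ge0$ and a growth bound, Cao-Wang-Zhang \cite{CWZ} a lower bound, and Petersen-Wylie \cite{PW} the condition $\int|\Ric|^2e^{-f}<\infty$. Such control was then obtained in two ways. Z.-H. Zhang \cite{Zh} proved, by an induction over local pinching estimates along the Ricci flow, that the curvature operator is nonnegative. Munteanu-Sesum \cite{MS} proved $\int|\Ric|^2e^{-f}<\infty$, using the potential and volume estimates of Cao-Zhou \cite{CZ}. Either result leads to the following theorem, which contains Theorem \ref{three}. For $n\ge4$ it also follows from the work on harmonic Weyl tensor \cite{FG,MS} and on Bach-flat solitons \cite{CC}.

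\begin{theorem}[\cite{Zh}]\label{main}
If a complete gradient shrinking soliton $(M^n,g,f)$ has vanishing Weyl tensor, then $(M,g)$ is a finite quotient of $\mathbb R^n$, $S^{n-1}\times\mathbb R$ or $S^n$.
\end{theorem}

The point of this paper is that the step of controlling the Ricci tensor can be left out. We start, as Ni-Wallach do, from Hamilton's computation \cite{Ha82} for $\Ric/R$, whose reaction term is a nonnegative quartic $P$ in the Ricci eigenvalues. Integrating against a cutoff $\varphi^2$ produces the error $|\Ric|^2|\nabla\varphi|^2$. The closest earlier arguments deal with errors of this kind by a hypothesis or a separate theorem. Catino \cite{Ca} assumes $\Ric\ge0$ and applies a weighted Liouville theorem, and Wu-Wu-Wylie \cite{WWW}, whose method relies on \cite{MS}, observe that his assumption can be dropped. We use instead the pointwise inequality
\[
|\Ric|^2\le\frac{R^2}{n-1}+2\sqrt P .
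\]
It lets the reaction term absorb the error, leaving only the scalar curvature $R$, which is at most $f$.

This absorption, Proposition \ref{local}, is our contribution. The other ingredients are known, and we credit them and include their short proofs. Apart from textbook geometry and Hopf's maximum principle, we quote only the standard local identities \eqref{norm} and \eqref{ell}. In particular we use no Ricci flow, pinching estimate, derivative estimate or tensor maximum principle, and nothing from \cite{CZ} or \cite{MS}.

Section 2 treats the quartic $P$. Section 3 contains the integral inequality and the proof of Theorem \ref{main}.

\section{An Algebra Lemma}

For $n\ge3$ and real numbers $\rho_1,\dots,\rho_n$, put $R=\sum\rho_i$, $S=\sum\rho_i^2$ and
\[
K_{ij}=\frac{\rho_i+\rho_j}{n-2}-\frac{R}{(n-1)(n-2)},\qquad
P=S^2-R\sum_{i\ne j}K_{ij}\rho_i\rho_j ,
\]
where the sum is over ordered pairs. Part (i) below is due to Ni-Wallach \cite{NW}, and part (ii) comes from a lower bound for $P$ that appears in \cite{Ca}. The cubic sum in the proof is a form of Okumura's inequality \cite{Ok}.

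\begin{lemma}\label{alg}
Suppose $R>0$. Then:

(i) $P\ge0$, and if $P=0$ then, up to order, $(\rho_1,\dots,\rho_n)$ equals $\frac Rn(1,\dots,1)$ or $\frac R{n-1}(0,1,\dots,1)$;

(ii) $S\le\frac{R^2}{n-1}+2\sqrt P$.
\end{lemma}

\begin{proof}
Let $x_i=\rho_i-\frac Rn$, so that $\sum x_i=0$, and define $s,t\ge0$ by
\[
s=\sum x_i^2=S-\frac{R^2}n=n(n-1)t^2 .
\]
Then $K_{ij}=\frac{x_i+x_j}{n-2}+\frac R{n(n-1)}$ and $\sum_{j\ne i}K_{ij}=\rho_i$ for each $i$. Hence
\begin{align*}
\sum_{i\ne j}K_{ij}\rho_i\rho_j
&=\sum_{i\ne j}K_{ij}x_ix_j+\frac{2Rs}n+\frac{R^3}{n^2}\\
&=-\frac2{n-2}\sum x_i^3-Rt^2+\frac{2Rs}n+\frac{R^3}{n^2},
\end{align*}
and so $P=s^2+R^2t^2+\frac{2R}{n-2}\sum x_i^3$. Expanding the product shows that
\[
\sum\big(x_i+(n-1)t\big)(x_i-t)^2=\sum x_i^3+(n-2)st .
\]
Therefore
\begin{equation}\label{sos}
P=(s-Rt)^2+\frac{2R}{n-2}\sum\big(x_i+(n-1)t\big)(x_i-t)^2 .
\end{equation}
By the Cauchy-Schwarz inequality, $x_i^2=(\sum_{j\ne i}x_j)^2\le(n-1)(s-x_i^2)$, that is, $|x_i|\le(n-1)t$. So every term in \eqref{sos} is nonnegative.

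Suppose $P=0$. If $t=0$, all the $\rho_i$ are equal. If $t>0$, each $x_i$ is $t$ or $-(n-1)t$, and the second value occurs exactly once because $\sum x_i=0$. Moreover $s=Rt$ gives $t=\frac R{n(n-1)}$. This proves (i).

Since $2Rt\le s+\frac{R^2}{n(n-1)}$, we also get
\[
2\sqrt P\ge2(s-Rt)\ge s-\frac{R^2}{n(n-1)}=S-\frac{R^2}{n-1},
\]
which is (ii).
\end{proof}

\section{The Proof of the Main Theorem}

Throughout this section $(M^n,g,f)$ is a complete gradient shrinking soliton, scaled so that $\lambda=\frac12$. The function $R+|\nabla f|^2-f$ is constant \cite{Ha95}, and we add a constant to $f$ to arrange
\begin{equation}\label{norm}
R+|\nabla f|^2=f .
\end{equation}
Write $d\mu=e^{-f}dv_g$, $\Div_f=e^f\Div(e^{-f}\,\cdot\,)$ and $\Delta_f=\Div_f\nabla$. Thus $-\Div_f$ is the formal adjoint of $\nabla$ with respect to $\mu$. With the convention that $R_{ijij}$ is a sectional curvature, every such soliton satisfies (see \cite[Lemma 2.1]{PW})
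\begin{equation}\label{ell}
\Delta_fR_{ij}=R_{ij}-2R_{ikjl}R_{kl},\qquad \Delta_fR=R-2|\Ric|^2 .
\end{equation}

Let $d$ be the distance from a fixed point $p$, and $B_r=\{d<r\}$. Our cutoff is $\eta=\min\{1,\max\{2-d/r,0\}\}$. It is Lipschitz with compact support, equals $1$ on $B_r$, vanishes outside $B_{2r}$, and has $|\nabla\eta|\le1/r$. For a function $\varphi$ and a tensor $U$, both locally Lipschitz, the product rule gives almost everywhere
\begin{equation}\label{prod}
-\langle\nabla(\varphi^2U),\nabla U\rangle=|U|^2|\nabla\varphi|^2-|\nabla(\varphi U)|^2 .
\end{equation}

From now on $\rho_1,\dots,\rho_n$ are the Ricci eigenvalues. For $n\ge3$ this makes $P$ a smooth function on $M$, and $S=|\Ric|^2$.

\begin{proposition}\label{eqn}
Suppose that $n\ge3$, the Weyl tensor vanishes and $R>0$. Then $T=\Ric/R$ satisfies
\[
\langle\Div_f(R^2\nabla T),T\rangle=\frac{2P}R .
\]
\end{proposition}

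\begin{proof}
As the Weyl tensor vanishes, in any orthonormal basis of Ricci eigenvectors we have
\begin{equation}\label{sec}
R_{ijij}=K_{ij}\qquad(i\ne j).
\end{equation}
From $R^2\nabla T=R\nabla\Ric-dR\otimes\Ric$ and \eqref{ell} we obtain
\[
\Div_f(R^2\nabla T)_{ij}=R\,\Delta_fR_{ij}-(\Delta_fR)R_{ij}
=2|\Ric|^2R_{ij}-2R\,R_{ikjl}R_{kl}.
\]
Contract with $R_{ij}/R$ and use \eqref{sec}.
\end{proof}

Together with Lemma \ref{alg}, this yields the main estimate. Its right side involves only the scalar curvature.

\begin{proposition}\label{local}
Under the assumptions of Proposition \ref{eqn}, for every $r>0$,
\[
\int_{B_r}\Big(R^2|\nabla T|^2+\frac PR\Big)d\mu
\le\int_{B_{2r}}\Big(\frac{2R^2}{r^2}+\frac{16R}{r^4}\Big)d\mu .
\]
\end{proposition}

\begin{proof}
Multiply the identity of Proposition \ref{eqn} by $\eta^4$, integrate by parts, and use \eqref{prod} with $\varphi=\eta^2$ and $U=T$. This gives
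\[
\int_M\Big(R^2|\nabla(\eta^2T)|^2+\frac{2\eta^4P}R\Big)d\mu
=\int_M|\Ric|^2|\nabla(\eta^2)|^2d\mu
\le\int_{B_{2r}}\frac{4\eta^2}{r^2}|\Ric|^2d\mu .
\]
By Lemma \ref{alg}(ii) and $n\ge3$,
\[
\frac{4\eta^2}{r^2}|\Ric|^2\le\frac{2R^2}{r^2}+\frac{8\eta^2\sqrt P}{r^2}
\le\frac{2R^2}{r^2}+\frac{16R}{r^4}+\frac{\eta^4P}R .
\]
Move the integral of the last term to the left side. The claim follows, because $P\ge0$ and $\eta=1$ on $B_r$.
\end{proof}

\noindent{\bf Remark} Absorbing a cutoff error into a superlinear term is a familiar device for inequalities of Keller-Osserman type. Munteanu-Wang \cite{MW} use it in pointwise form to bound $|\Ric|/R$ on 4-dimensional solitons with bounded scalar curvature.
\medskip

To let $r\to\infty$ we need three general facts. The first is due to Morgan \cite{Mo} and Wei-Wylie \cite{WW}, the second to Chen \cite{Ch} (see \cite{PRS} for an elliptic proof), and the third is a well-known consequence of them.

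\begin{proposition}\label{basic}
On any complete gradient shrinking soliton:

(i) $\int_M(1+d)^4d\mu<\infty$, and $\pi_1(M)$ is finite;

(ii) either $R>0$ everywhere or $\Ric\equiv0$;

(iii) $\int_M(R+R^2)\,d\mu<\infty$.
\end{proposition}

\begin{proof}
(i) Inside the cut locus of $p$, write $dv_g=A(t,\theta)\,dt\,d\theta$ in polar coordinates. The Riccati equation gives $\partial_t^2\log A=-|\nabla^2d|^2-\Ric(\partial_t,\partial_t)$, so
\[
\partial_t^2\log(Ae^{-f})\le-(\Ric+\nabla^2f)(\partial_t,\partial_t)=-\tfrac12 .
\]
Integrating twice from a small fixed sphere $t=\varepsilon$, we get $Ae^{-f}\le Ce^{Ct-t^2/4}$ for $t\ge\varepsilon$, with $C$ independent of $\theta$. Hence the integral is finite. The same applies to the universal cover, whose total measure is $|\pi_1(M)|\,\mu(M)$. So $\pi_1(M)$ is finite.

(ii) Let $w=\max\{-R,0\}$. By \eqref{ell} and $|\Ric|^2\ge R^2/n$, we have $-w\Delta_fR\ge\frac2nw^3$. Multiply by $\eta^6$ and integrate by parts. Using \eqref{prod} with $\varphi=\eta^3$, and then H\"older's inequality, we find
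\begin{align*}
\frac2n\int_M\eta^6w^3d\mu
&\le-\int_M\langle\nabla(\eta^6w),\nabla w\rangle\,d\mu
\le\frac9{r^2}\int_M\eta^4w^2d\mu\\
&\le\frac9{r^2}\,\mu(M)^{1/3}\Big(\int_M\eta^6w^3d\mu\Big)^{2/3}.
\end{align*}
Thus $\int_{B_r}w^3d\mu\le(\frac{9n}{2r^2})^3\mu(M)$, and letting $r\to\infty$ gives $R\ge0$. Since $\Delta_fR\le R$, the strong maximum principle shows that $R>0$ or $R\equiv0$. In the second case $\Ric\equiv0$ by \eqref{ell}.

(iii) We may assume $R>0$. Then \eqref{norm} gives $f>0$ and $|\nabla\sqrt f|\le\frac12$. So $R\le f\le(\sqrt{f(p)}+d/2)^2$, and (i) applies.
\end{proof}

For $n\le3$ we also need the case of surfaces \cite{Ha88}. The proof is a variant of the Killing field argument of Chen-Lu-Tian \cite{CLT}.

\begin{proposition}\label{surf}
If $n=2$ and $R>0$, then $R$ is constant.
\end{proposition}

\begin{proof}
After passing to a cover we may assume that $M$ is oriented, with complex structure $J$. The soliton equation reads $\nabla^2f=\frac{1-R}2g$. Differentiating \eqref{norm} therefore gives $\nabla R=R\nabla f$, so $R=ce^f$ with $c>0$. As $f>0$, we have $R\ge c$, and $M$ is compact by Myers' theorem.

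Suppose that $a=\min f$ is smaller than $b=\max f$. At critical points of $f$ we have $R=f$ by \eqref{norm}. So $ae^{-a}=be^{-b}=c$, which forces $0<a<1<b$.

The field $X=J\nabla f$ has $\nabla X=\frac{1-R}2J$, so it is Killing. Its flow fixes a minimum point and a maximum point of $f$, and rotates the tangent planes there with angular speeds $\frac{1-a}2$ and $\frac{b-1}2$. An isometry of $M$ is determined by its value and differential at one point. Hence the least period of the flow equals both $\frac{4\pi}{1-a}$ and $\frac{4\pi}{b-1}$, and so $a=1-x$, $b=1+x$ for some $x\in(0,1)$. Now $ae^{-a}=be^{-b}$ becomes
\[
2x=\log\frac{1+x}{1-x}=2x+\frac{2x^3}3+\frac{2x^5}5+\cdots,
\]
which is impossible. So $f$ and $R$ are constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\pi_1(M)$ is finite, we may pass to the universal cover. If $\Ric\equiv0$, then $g$ is flat because the Weyl tensor vanishes, and $M=\mathbb R^n$. Otherwise $R>0$ by Proposition \ref{basic}(ii). For $n=2$, Proposition \ref{surf} then gives $M=S^2$.

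For $n\ge3$, let $r\to\infty$ in Proposition \ref{local}. The right side tends to zero by Proposition \ref{basic}(iii), so
\[
\nabla T\equiv0,\qquad P\equiv0 .
\]
The eigenvalues of $T$ are thus constant, and by Lemma \ref{alg}(i) they are $\frac1n(1,\dots,1)$ or $\frac1{n-1}(0,1,\dots,1)$. In the first case put $N=M$. In the second case $\ker T$ is a parallel line field, and de Rham's theorem gives $M=N\times\mathbb R$.

In both cases $N$ is complete and simply connected, and its tangent vectors are Ricci eigenvectors with eigenvalue $R/m$, where $m=\dim N$. By \eqref{sec}, all sectional curvatures of $N$ at a given point agree, so they equal $\frac R{m(m-1)}>0$. If $m\ge3$, this function is constant by Schur's lemma. If $m=2$, the soliton equation restricts to the totally geodesic slice $N\times\{0\}$, and the function is constant by Proposition \ref{surf}. Hence $N$ is a round sphere, and $M$ is $S^n$ or $S^{n-1}\times\mathbb R$.
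\end{proof}

\end{document}
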